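\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PG}[2]{\ensuremath{\mathrm{PG}(#1,#2)}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}

\begin{document}

\title{Three Quadratic Forms, the Veronese Surface,\\
and Witt's $5$--$(12,6,1)$ Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.~Havlicek has shown that exchanging one conic of the Veronese surface in
\PG53 for its diagonal triangle gives the projectively unique point model of
Witt's $5$--$(12,6,1)$ design. We derive this construction, its converse, and
the sharp $5$--transitivity of the model from one orthogonality relation among
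the three forms $(x+ty)^2+y^2$. Neither the classification of plane quadrics
nor a characterization of the Veronese surface is needed.
\end{abstract}

\section{Introduction}

Let $F:=\mathrm{GF}(3)=\{0,1,2\}$. The \emph{Veronese surface} in \PG53 is the
image of \PG23 under the mapping
\begin{equation}\label{vero}
  \varphi:\;F(z,x,y)\mapsto F(z^2,zx,zy,x^2,xy,y^2).
\end{equation}
Passing to another basis of the space of quadratic forms in $z,x,y$ merely
changes the coordinates in \PG53. In particular, any prescribed line of \PG23
may be assumed to have the equation $z=0$.

A quadrangle in a plane over $F$ can be given the coordinates
$F(1,\pm1,\pm1)$. Its diagonal triangle is then the triangle of reference, and
the quadrangle consists of all points on no side of that triangle. So every
triangle is the diagonal triangle of just one quadrangle, its
\emph{associated conic}.

Theorems 1, 2, and 3 below are the three theorems of Havlicek \cite{H98}. Our
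aim is to give simpler proofs, using only linear algebra and the rudiments of
projective geometry. Earlier proofs and the origin of the ingredients are
discussed in Remarks \ref{rem-compare} and \ref{rem-credit}.

Each function $F^2\to F$ is given by a unique polynomial in $x,y$ with all
exponents at most $2$. By the degree of the function we mean the total degree
of this polynomial, and functions of degree $\le1$ are called \emph{affine}.
We put
\[
  \ip gh:=\sum_{(x,y)\in F^2}g(x,y)\,h(x,y),
  \qquad
  n_t(x,y):=(x+ty)^2+y^2\quad(t\in F).
\]

\begin{lemma}\label{lem-orth}
A function $g:F^2\to F$ is orthogonal to all affine functions if, and only if,
its degree is at most $2$. Moreover, $\ip{n_s}{n_t}=-\delta_{st}$ for all
$s,t\in F$.
\end{lemma}

\begin{proof}
For $0\le i,j\le4$ the sum of $x^iy^j$ over $F^2$ is $1$ if $i,j\in\{2,4\}$,
and $0$ otherwise. Hence $\ip g1$, $\ip gx$, $\ip gy$ are the coefficients in
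$g$ of $x^2y^2$, $xy^2$, $x^2y$, and these are all the monomials of degree
$>2$. Likewise, $\ip{n_s}{n_t}$ is the coefficient of $x^2y^2$ in the quartic
form $n_sn_t$, namely
\[
  (s^2+1)+4st+(t^2+1)=(s-t)^2-1=-\delta_{st}.\qedhere
\]
\end{proof}

Thus $n_0,n_1,n_2$ are linearly independent, so that they are a basis of the
binary quadratic forms. Each function of degree $\le2$ can be written uniquely
as $g=a+c_0n_0+c_1n_1+c_2n_2$ with $a$ affine and $c_t\in F$, and then
\begin{equation}\label{key}
  \ip gg+c_0^2+c_1^2+c_2^2=0.
\end{equation}
We shall use repeatedly that a sum of squares in $F$ equals the number of its
non--zero terms, modulo $3$.

\section{Reading $9+3=12$ in both directions}

Fix any line $l_\infty$ of \PG23 and let its equation be $z=0$. In
(\ref{vero}) we replace $x^2,xy,y^2$ with $n_0,n_1,n_2$. The nine points off
$l_\infty$ now have the images
\[
  A(x,y):=F\bigl(1,x,y,n_0(x,y),n_1(x,y),n_2(x,y)\bigr),\qquad (x,y)\in F^2.
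\]
At the four points of $l_\infty$ the triple $(n_0,n_1,n_2)$ takes the values
$(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, and $(-1,-1,1)$. So the image of
$l_\infty$ is the quadrangle $\Gamma_\infty=\{F(0,0,0,1,\pm1,\pm1)\}$, whose
diagonal triangle $\Delta_\infty$ consists of
\begin{gather*}
  D_0:=F(0,0,0,1,0,0),\qquad D_1:=F(0,0,0,0,1,0),\\
  D_2:=F(0,0,0,0,0,1).
\end{gather*}

\begin{theo}\label{theo-exist}
The set $\Kcal:=(\im\varphi\setminus\Gamma_\infty)\cup\Delta_\infty$ has twelve
points, and every hyperplane of\/ \PG53 contains $0$, $3$, or $6$ of them.
\end{theo}

\begin{proof}
$\Kcal$ consists of the nine points $A(x,y)$ and the three points $D_t$. A
hyperplane with coefficients $(a_0,a_1,a_2,c_0,c_1,c_2)$ yields the non--zero
function
\[
  g=a_0+a_1x+a_2y+c_0n_0+c_1n_1+c_2n_2.
\]
It misses precisely the points $A(x,y)$ with $g(x,y)\ne0$ and the points $D_t$
with $c_t\ne0$. By (\ref{key}), the number $m$ of these points is divisible by
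$3$. It remains to show that $m>3$.

The support of $g$ has at least three elements, for otherwise some affine
function would be non--zero at exactly one of them and so would not be
orthogonal to $g$. Hence $m>3$ if some $c_t$ is non--zero. If all $c_t$
vanish, then $g$ is affine and $m\ge6$.
\end{proof}

Let us call any set of twelve points in \PG53 a \emph{Witt set} if it meets
every hyperplane in $0$, $3$, or $6$ points.

\begin{lemma}\label{lem-five}
Any five points of a Witt set are independent.
\end{lemma}

\begin{proof}
Five dependent points lie in a solid. The four hyperplanes through that solid
cover the space, and each contains at most one further point of the set. This
allows at most $5+4<12$ points.
\end{proof}

Next we read the proof of Theorem \ref{theo-exist} backwards. The intersection
numbers yield orthogonality relations, and these force the forms $n_t$ to
appear.

\begin{lemma}\label{lem-normal}
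Let $P_0,\ldots,P_4$ be distinct points of a Witt set $\Mcal$. Then some
collineation takes $\Mcal$ to $\Kcal$ and $P_0,\ldots,P_4$ to $D_0$, $D_1$,
$D_2$, $A(0,0)$, $A(1,0)$, respectively.
\end{lemma}

\begin{proof}
We may assume that $P_t=D_t$ for $t=0,1,2$. Project the other nine points of
$\Mcal$ from the plane $D_0D_1D_2$, i.e., keep only their first three
coordinates. By Lemma \ref{lem-five}, this gives nine distinct points of
\PG23. Lines correspond to hyperplanes through $D_0,D_1,D_2$, so each line
carries either none or three of the nine points. Exactly $\binom92/3=12$ lines
carry three, whence the nine points are the complement of the thirteenth line.
After a linear change of the first three coordinates, the points of
$\Mcal\setminus\{D_0,D_1,D_2\}$ are therefore spanned by vectors
\begin{equation}\label{graph}
  \bigl(1,x,y,g_0(x,y),g_1(x,y),g_2(x,y)\bigr),\qquad (x,y)\in F^2,
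\end{equation}
with certain functions $g_t:F^2\to F$, where $P_3$ and $P_4$ belong to $(0,0)$
and $(1,0)$, respectively.

Take the vectors (\ref{graph}) and the unit vectors spanning $D_0,D_1,D_2$ as
the columns of a $6\times12$ matrix. As $\Mcal$ is a Witt set, every linear
combination of the rows has $0$, $6$, $9$, or $12$ non--zero entries, and so is
orthogonal to itself under the standard dot product. By polarization, any two
rows are orthogonal. This means
\[
  \ip{g_t}1=\ip{g_t}x=\ip{g_t}y=0,\qquad \ip{g_s}{g_t}=-\delta_{st}.
\]
By Lemma \ref{lem-orth}, each $g_t$ has degree $\le2$. Applied to $g_t$,
formula (\ref{key}) reads $c_0^2+c_1^2+c_2^2=1$, so exactly one of these three
coefficients is non--zero. Thus
\[
  g_t=\alpha_t+\beta_tx+\gamma_ty+\sigma_t\,n_{\pi(t)}
\]
with $\alpha_t,\beta_t,\gamma_t,\pi(t)\in F$ and $\sigma_t=\pm1$. Since
$\ip{g_s}{g_t}=0$ for $s\ne t$, the mapping $\pi$ is a permutation of $F$.

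All six permutations of $F$ have the form $\pi(t)=b+\varepsilon t$ with
$b\in F$ and $\varepsilon=\pm1$. By the definition of $n_t$, we obtain
$n_{\pi(t)}(x,y)=n_t(x+by,\varepsilon y)$. Denote the six coordinates by
$Z,X,Y,U_0,U_1,U_2$. The invertible linear mapping
\[
  Z'=Z,\quad X'=X+bY,\quad Y'=\varepsilon Y,\quad
  U_t'=\sigma_t(U_t-\alpha_tZ-\beta_tX-\gamma_tY)
\]
fixes each point $D_t$ and takes the point (\ref{graph}) to
$A(x+by,\varepsilon y)$. In particular, $P_3\mapsto A(0,0)$ and
$P_4\mapsto A(1,0)$.
\end{proof}

The converse of Theorem \ref{theo-exist} is now immediate:

\begin{theo}\label{theo-converse}
If a triangle $\Delta$ of a Witt set $\Mcal$ is exchanged for its associated
conic, then the resulting set is projectively equivalent to the Veronese
surface.
\end{theo}

\begin{proof}
By Lemma \ref{lem-normal}, some collineation takes $\Mcal$ to $\Kcal$ and
$\Delta$ to $\Delta_\infty$. It takes the associated conic of $\Delta$ to
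$\Gamma_\infty$, and hence the set in question to
$(\Kcal\setminus\Delta_\infty)\cup\Gamma_\infty=\im\varphi$.
\end{proof}

\begin{theo}\label{theo-unique}
Let $\Mcal$ and $\Mcal'$ be Witt sets, with distinct points
$P_0,\ldots,P_4\in\Mcal$ and distinct points $P_0',\ldots,P_4'\in\Mcal'$. Then
exactly one collineation of\/ \PG53 takes $\Mcal$ to $\Mcal'$ and each $P_i$
to $P_i'$.
\end{theo}

\begin{proof}
For existence, apply Lemma \ref{lem-normal} to both sets. For uniqueness, we
show that a collineation $\kappa$ which leaves $\Mcal$ invariant and fixes
$P_0,\ldots,P_4$ is the identity.

These five points span a hyperplane $\Hcal$, and $\kappa$ also fixes the sixth
point of $\Hcal\cap\Mcal$. By Lemma \ref{lem-five}, the six points are a frame
of $\Hcal$. All collineations over $F$ are projective, so $\kappa$ fixes
$\Hcal$ pointwise. If $\kappa$ is not the identity, then it is a perspective
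collineation with a centre $C$, and it moves every point off $\Hcal$ other than
$C$. Hence it moves at least five points of $\Mcal$. Choose one of them, $Q$,
and then another, $R\notin\{Q,Q^\kappa,Q^{\kappa^{-1}}\}$. Now
$Q,Q^\kappa,R,R^\kappa$ are four distinct points of $\Mcal$ in the span of
$C,Q,R$. This contradicts Lemma \ref{lem-five}.
\end{proof}

\begin{remark}
By Theorem \ref{theo-exist} and Lemma \ref{lem-five}, any five points of
$\Kcal$ lie in just one hyperplane, and that hyperplane contains six points of
$\Kcal$. So the hyperplane sections with more than three points are the blocks
of a $5$--$(12,6,1)$ design. By Theorem \ref{theo-unique}, the collineations
preserving $\Kcal$ form a sharply $5$--transitive group of automorphisms of
this design, of order $12\cdot11\cdot10\cdot9\cdot8=95040$. It is classical
that there is only one such design, Witt's $W_{12}$, and that its automorphism
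group is the Mathieu group $M_{12}$ of order $95040$ \cite[Chapter IV]{BJL}.
Thus one recovers the projective representation of $M_{12}$ due to Coxeter
\cite{Cox} and Pellegrino \cite{Pel}.
\end{remark}

\begin{remark}
The uniqueness statement covers every point model of $W_{12}$ in \PG53; cf.\
\cite[Lemma 1]{H98}. Indeed, any $12$--set $\Mcal$ with
$d_\Hcal:=\#(\Hcal\cap\Mcal)\le6$ for all hyperplanes $\Hcal$ is a Witt set, by
the following standard count. The proof of Lemma \ref{lem-five} applies to
$\Mcal$. The four hyperplanes through four points of $\Mcal$ cover the other
eight points and so contain two of them each. Hence $d_\Hcal\notin\{4,5\}$.
Summing over the $121$ hyperplanes through a fixed point of $\Mcal$ gives
$\sum(d_\Hcal-1)=11\cdot40$ and
$\sum(d_\Hcal-1)(d_\Hcal-2)=11\cdot10\cdot13$, whence
\[
  \sum(d_\Hcal-3)(d_\Hcal-6)=1430-6\cdot440+10\cdot121=0.
\]
No term is negative, so $d_\Hcal\in\{3,6\}$ whenever $\Hcal$ meets $\Mcal$.
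\end{remark}

\begin{remark}\label{rem-compare}
In \cite{H98}, Theorem \ref{theo-exist} is proved by running through the
quadrics of \PG23 and their positions relative to $l_\infty$, nine
possibilities in all. Formula (\ref{key}) replaces this enumeration. Theorem
\ref{theo-converse} is reduced there, by a second case distinction, to the
characterization of the Veronese surface by its intersection numbers
\cite[Theorem 25.3.14]{HT}. Theorem \ref{theo-unique} is then deduced from it
by extending collineations of the plane formed by the conics of the surface.
Here the required collineation is written down directly in Lemma
\ref{lem-normal}, and neither of those results is used.

Among the later approaches through \PG23, the dual construction in \cite{H99}
builds on \cite{H98}, while \cite{Hmodel} and \cite{HL} are existence proofs
for the design. Conway, Elkies, and Martin \cite[Section 3]{CEM} obtain the
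extended ternary Golay code from the code of \PG23, quoting its uniqueness and
its automorphism group from the literature.
\end{remark}

\begin{remark}\label{rem-credit}
The matrix in the proof of Lemma \ref{lem-normal} generates the extended
ternary Golay code, whose uniqueness goes back to Pless \cite{Pless}, and
several of our ingredients come from coding theory. It is well known that a
ternary code is self--orthogonal exactly when all its weights are divisible by
$3$. Using this and then excluding weight $3$ is the usual way to recognize
the Golay code; see, e.g., \cite[Section 3]{CEM}. The self--orthogonality of
the code of the Veronese surface is noted in \cite[Remark 6]{H98}. The first
assertion of Lemma \ref{lem-orth} is a special case of the duality of
generalized Reed--Muller codes \cite[Chapter 5]{AK}, and appending
$c_0,c_1,c_2$ to the values of $g$ follows the pattern of Construction~X
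\cite[Chapter 18]{MS}.

The description of $W_{12}$ as an affine plane with three extra points is
classical; see L\"uneburg \cite[Chapter 7]{Lue}. The projection from a triangle
appears in \cite[Remark 5]{H98}, and the count in Lemma \ref{lem-five} occurs
in the proof of \cite[Lemma 1]{H98}. The polarities of $n_0,n_1,n_2$ on
$l_\infty$ are the three elliptic involutions of \cite[Remark 7]{H98}. What the
present note adds is the use of these forms as orthogonal coordinates, so that
the single formula (\ref{key}) yields both the construction and its converse.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} E.F.~Assmus, Jr.\ and J.D.~Key, \emph{Designs and Their Codes},
Cambridge University Press, Cambridge, 1992.

\bibitem{BJL} Th.~Beth, D.~Jungnickel, and H.~Lenz, \emph{Design Theory},
BI Wissenschaftsverlag, Mannheim, 1985.

\bibitem{CEM} J.H.~Conway, N.D.~Elkies, and J.L.~Martin, The Mathieu group
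$M_{12}$ and its pseudogroup extension $M_{13}$, \emph{Experiment.\ Math.}
15 (2006), 223--236; arXiv:math/0508630.

\bibitem{Cox} H.S.M.~Coxeter, Twelve points in \PG53 with 95040
self--transformations, \emph{Proc.\ Roy.\ Soc.\ London Ser.\ A} 247 (1958),
279--293.

\bibitem{H98} H.~Havlicek, The Veronese surface in \PG53 and Witt's
$5$--$(12,6,1)$ design, \emph{J.\ Combin.\ Theory Ser.\ A} 84 (1998), 87--94;
arXiv:1210.2055.

\bibitem{H99} H.~Havlicek, Giuseppe Veronese and Ernst Witt -- neighbours in
\PG53, \emph{Aequationes Math.} 58 (1999), 85--92; arXiv:1210.1926.

\bibitem{Hmodel} H.~Havlicek, A model of the Witt design $W_{12}$ based on
quadrics of \PG23, arXiv:1304.0089.

\bibitem{HL} H.~Havlicek and H.~Lenz, Another simple proof for the existence
of the small Witt design, \emph{Elem.\ Math.} 56 (2001), 89--94.

\bibitem{HT} J.W.P.~Hirschfeld and J.A.~Thas, \emph{General Galois
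Geometries}, Oxford University Press, Oxford, 1991.

\bibitem{Lue} H.~L\"uneburg, \emph{Transitive Erweiterungen endlicher
Permutationsgruppen}, Lecture Notes in Math.\ 84, Springer, Berlin, 1969.

\bibitem{MS} F.J.~MacWilliams and N.J.A.~Sloane, \emph{The Theory of
Error--Correcting Codes}, North--Holland, Amsterdam, 1977.

\bibitem{Pel} G.~Pellegrino, Su una interpretazione geometrica dei gruppi
$M_{11}$ ed $M_{12}$ di Mathieu e su alcuni $t$--$(v,k,\lambda)$--disegni
deducibili da una $(12)^4_{5,3}$ calotta completa, \emph{Atti Sem.\ Mat.\
Fis.\ Univ.\ Modena} 23 (1974), 103--117.

\bibitem{Pless} V.~Pless, On the uniqueness of the Golay codes,
\emph{J.\ Combin.\ Theory} 5 (1968), 215--228.

\end{thebibliography}

\end{document}
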